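# Spectra of the cube are its tiling sets: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosevich–Pedersen and Lagarias–Reeds–Wang proved that a set $T\subset\mathbb R^d$ is a spectrum of the unit cube if and only if the translates of the cube by $T$ tile $\mathbb R^d$. We give a self-contained proof of about one page. We write the Parseval sum of $T$ as the average number of points of $T$ in certain product sets, and read off both implications from this identity. The only Fourier analysis used is that $\mathbb Z^d$ is a spectrum.

## 1. Introduction

Let $Q=[0,1)^d$ and $e_t(x)=e^{2\pi i\,t\cdot x}$. A set $T\subset\mathbb R^d$ is a *spectrum* if $(e_t)_{t\in T}$ is an orthonormal basis of $L^2(Q)$. It is a *tiling set* if every point of $\mathbb R^d$ lies in $Q+t$ for exactly one $t\in T$.

**Theorem.** *For every $d\ge1$, a set $T\subset\mathbb R^d$ is a spectrum if and only if it is a tiling set.*

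### Previous proofs

Jorgensen and Pedersen [2] conjectured the theorem and proved it for $d\le3$. Iosevich and Pedersen [1] and Lagarias, Reeds and Wang [5] proved it in general. Both proofs rely on Keller's theorem [3]: two distinct points of a tiling set differ by a nonzero integer in some coordinate. The proof in [1] also repeatedly slides parts of a spectrum towards $\mathbb Z^d$ and estimates a tail.

Kolountzakis [4] gave a proof that avoids Keller's theorem by using the distributional Fourier transform of $\sum_{t\in T}\delta_t$. He also gave a very short proof of the following comparison principle [4, Theorem 2], which generalizes a criterion from [5]:

> Let $f,g\ge0$ have integral $1$, and suppose that $\sum_{t\in T} f(x-t)\le1$ and $\sum_{t\in T} g(x-t)\le1$ almost everywhere. If one of these sums equals $1$ almost everywhere, so does the other.

Li [6] gave another elementary treatment of that criterion.

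The simplest earlier proof that I know combines the shortest parts of these papers. After the standard reformulations (S) and (T) below, it has four steps.

1. Prove Keller's theorem. Following Perron [8], one repeatedly slides part of the tiling and checks that the result is still a tiling.
2. Use Plancherel's theorem on $\mathbb R^d$ to get $\int|\widehat{\mathbf 1_Q}|^2=1$.
3. Prove the comparison principle, and apply it in both directions to $\mathbf 1_Q$ and $|\widehat{\mathbf 1_Q}|^2$.
4. Pass from the resulting almost-everywhere identities to completeness in one direction, and to an exact tiling in the other.

### What is new

The proof below replaces these four steps by a short induction (the Lemma) and an identity, (3), which is just additivity of volume. It moves no cubes. It does not use Keller's theorem, the comparison principle, decay estimates or any integral over $\mathbb R^d$, and it gives the exact statements directly.

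The larger saving is in "tiling implies spectrum", where orthogonality and completeness now come out together. Kolountzakis's proof of the converse was already short. Here the converse needs no further tool, and the same argument gives a sharp quantitative version (Section 3).

To my knowledge, identity (3) and the derivation of both implications from it are new. Reformulation (S) is standard; see [1, 4]. The Lemma restates one direction of a theorem of Łysakowska and Przesławski [7, Theorem 2], who prove the existence part by induction and obtain uniqueness from Keller's theorem. We use a similar induction with "exactly one" as the hypothesis, which makes Keller's theorem unnecessary.

## 2. The proof

### Notation and standard reformulations

Put $J=(-\tfrac12,\tfrac12]$ and

$$
k(a)=\Big|\int_0^1e^{2\pi iay}\,dy\Big|^2=\Big(\frac{\sin\pi a}{\pi a}\Big)^2,\qquad K(t)=k(t_1)\cdots k(t_d),
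$$

with $k(0)=1$. Then $|\langle e_x,e_t\rangle|^2=K(t-x)$. The function $k$ vanishes exactly at the nonzero integers, and $k\ge c:=4/\pi^2$ on $J$. Parseval's identity for Fourier series on $[0,1)$ gives

$$
\sum_{n\in\mathbb Z}k(a+n)=1\qquad(a\in\mathbb R). \tag{1}
$$

**(S)** *$T$ is a spectrum if and only if $\sum_{t\in T}K(t-x)=1$ for every $x\in\mathbb R^d$.*

Necessity is Parseval's identity for $e_x$. Conversely, taking $x\in T$ and using $K(0)=1$ shows that the $e_t$ are orthonormal. The identity then says that their closed span contains every $e_x$, and hence the Fourier basis $(e_n)_{n\in\mathbb Z^d}$.

**(T)** *$T$ is a tiling set if and only if every translate of $J^d$ contains exactly one point of $T$.*

Indeed, $x\in Q+t$ means $t\in x-Q$, and $-Q$ is a translate of $J^d$.

### Transversals

Call $A\subset\mathbb R$ a *transversal* if it contains exactly one point of each coset $a+\mathbb Z$. Every translate of $J$ is a transversal.

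**Lemma.** *A tiling set $T$ has exactly one point in each product $A_1\times\dots\times A_d$ of transversals.*

*Proof.* We use induction on the number of factors that are not translates of $J$. If there are none, this is (T). Otherwise, say $A_1$ is such a factor, and let $S=T\cap(\mathbb R\times A_2\times\dots\times A_d)$. By induction, for each $y\in\mathbb R$ exactly one $t\in S$ has $t_1\in(y-1,y]$. In other words, the intervals $[t_1,t_1+1)$, $t\in S$, partition $\mathbb R$. They therefore lie end to end, so $t\mapsto t_1$ is a bijection from $S$ onto a coset of $\mathbb Z$. Exactly one point of this coset lies in $A_1$. $\square$

### The Parseval sum as an average count

For each $a\in J$, start at $0$ and lay intervals of the form $[p,q)$ end to end, calling them

$$
I(a),\ I(a+1),\ I(a-1),\ I(a+2),\ I(a-2),\ \dots,
$$

where $I(b)$ has length $k(b)$ and is empty if $k(b)=0$. By (1), they partition $[0,1)$. This defines $I(b)$ for every real $b$, and for each $v\in[0,1)$ the set

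$$
A(v)=\{b\in\mathbb R:\ v\in I(b)\}
$$

is a transversal. The first interval $I(a)$ always contains $[0,c)$, so $A(v)=J$ when $v<c$.

For a countable set $T\subset\mathbb R^d$ and $u\in Q$, let

$$
N(u)=\#\big(T\cap(A(u_1)\times\dots\times A(u_d))\big).
$$

In particular,

$$
N(u)=\#(T\cap J^d)\qquad\text{for }u\in[0,c)^d. \tag{2}
$$

A point $t\in T$ is counted in $N(u)$ exactly when $u$ lies in the box $I(t_1)\times\dots\times I(t_d)\subset Q$, whose volume is $K(t)$. Thus $N$ is the sum of the indicator functions of these boxes, and

$$
\boxed{\ \sum_{t\in T}K(t)=\int_QN(u)\,du.\ } \tag{3}
$$

### Proof of the Theorem

Tiling sets are countable by (T), and spectra are countable because $L^2(Q)$ is separable. By (S) and (T), both classes are invariant under translation. So it suffices to show that every tiling set satisfies $\sum_{t\in T}K(t)=1$, and that every spectrum satisfies $\#(T\cap J^d)=1$.

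*Let $T$ be a tiling set.* The Lemma gives $N\equiv1$, so $\sum_{t\in T}K(t)=1$ by (3).

*Let $T$ be a spectrum.* By orthogonality, two distinct points of $T$ differ by a nonzero integer in some coordinate. They cannot lie in the same product of transversals, so $N\le1$. By (S) and (3), $\int_QN=1$. Hence $N$ cannot vanish on the whole cube $[0,c)^d$, and (2) gives $\#(T\cap J^d)=1$. $\blacksquare$

## 3. Complements

Nothing in this section is needed for the Theorem.

**Keller's theorem** is now a corollary, since it says exactly that the exponentials of a tiling set are orthogonal.

**A sharp quantitative form.** Any hole between the cubes, however thin, forces a definite failure of completeness.

**Proposition.** *Suppose that the $e_t$, $t\in T$, are orthogonal in $L^2(Q)$, and that $p$ lies in none of the cubes $Q+t$. Put $x=p-(\frac12,\dots,\frac12)$. Then the distance from $e_x$ to the closed span of $(e_t)_{t\in T}$ is at least $(2/\pi)^d$. This constant is best possible.*

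*Proof.* The countable set $T-x$ also gives orthogonal exponentials, and it has no point in $J^d$. Its counting function $N$ is therefore at most $1$ on $Q$, and vanishes on $[0,c)^d$ by (2). By (3), the squared distance is

$$
1-\sum_{t\in T}K(t-x)=\int_Q(1-N)\ \ge\ c^d=(2/\pi)^{2d}.
$$

For $T=\mathbb Z^d\setminus\{0\}$ and $p=0$, the distance equals $|\langle e_x,e_0\rangle|=(2/\pi)^d$. $\square$

**Tilings up to measure zero.** Some authors require only that almost every point be covered exactly once. This defines the same sets $T$. Two translates of $Q$ that meet do so in positive measure, so the cubes of such a tiling are disjoint, and only finitely many meet any bounded set. If a point $p$ were uncovered, then $p+[0,\varepsilon)^d$ would be uncovered for small $\varepsilon>0$, a contradiction. The Theorem thus holds under either convention.
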